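\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\newcommand{\ov}{\overline}
\newcommand{\FL}{\widehat{L^1}}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\Imim}{Im}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\ISO}{ISO}
\DeclareMathOperator{\HS}{HS}
\numberwithin{equation}{section}

\title[The structure formula for wave operators]{A Short Proof of the Structure Formula for Wave Operators with Scaling-Critical Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
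\subjclass[2020]{35P25, 47A40, 35J10, 81U05}

\begin{document}

\begin{abstract}
Let $V$ be a real potential on $\R^3$ with
$$
\sum_{k\in\Z}2^{k/2}\|V\|_{L^2(2^k\le |x|<2^{k+1})}<\infty,
$$
and suppose that $-\Delta+V$ has no eigenvalue or resonance at zero. We give a short proof of the structure formula stated by Beceanu: the wave operators and their adjoints are integrable superpositions of Euclidean motions followed by bounded multipliers. In particular they are bounded on $L^p$ for $1\le p\le\infty$. No smallness or additional decay of $V$ is assumed.

The proof combines a reflection formula for the free resolvent with the classical scalar lemma of Wiener, applied to a single finite determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Put $A_k=\{x\in\R^3: 2^k\le|x|<2^{k+1}\}$, and let $B$ be the Banach space with norm
$$
\|v\|_B=\sum_{k\in\Z}2^{k/2}\|\chi_{A_k}v\|_{L^2}.
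$$
Up to constants, this norm is unchanged by the scaling $v\mapsto\alpha^2v(\alpha\,\cdot)$. For real $V\in B$ let $H_0=-\Delta$, let $H=H_0+V$ be the form sum, and consider the wave operators
$$
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}.
$$
We call zero \emph{regular} if it is neither an eigenvalue nor a resonance of $H$. This means that $Hu=0$ has no nonzero solution lying in $\langle x\rangle^\sigma L^2$ for all $\sigma>1/2$.

The following is Theorem 1.1 of \cite{Bec}.

\begin{theorem}\label{main}
Let $V\in B$ be real-valued and let zero be regular. Let $W$ be one of $W_+$, $W_-$, $W_+^*$, $W_-^*$. There are positive measures $\mu_y$ on $\OO(3)$, depending measurably on $y\in\R^3$, and a Borel function $g$ with $|g|\le1$, such that
$$
\int_{\R^3}\mu_y(\OO(3))\dd y<\infty
$$
and, for all $f\in L^2$,
\begin{equation}\label{structure}
(Wf)(x)=f(x)+\int_{\R^3}\int_{\OO(3)}g(s,y,x)\,f(sx+y)\dd\mu_y(s)\dd y.
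\end{equation}
Consequently $\|Wf\|_{L^p}\les\|f\|_{L^p}$ for $1\le p\le\infty$ and $f\in L^2\cap L^p$.
\end{theorem}

\noindent{\bfseries Interpretation.} In the notation of \cite{Bec}, $dg_{s,y}(x)=g(s,y,x)\dd\mu_y(s)$, and the bounds above give $\|g_{s,y}\|_{L^\infty_x}\in L^1_y\mathcal M_s$. Each integrand in \eqref{structure} moves $f$ rigidly and multiplies it by a bounded function. The $L^p$ estimate is therefore Minkowski's inequality.

\subsection{Overview and history of the problem}
Yajima \cite{Yaj} proved that $W_\pm$ are bounded on $L^p(\R^3)$ when zero is regular and $|V|\les\langle x\rangle^{-5-\epsilon}$, and also when $V$ is small in $\langle x\rangle^{-1-\epsilon}L^2$. The description of the first Born term by reflections comes from that paper. Beceanu \cite{Bec} estimated this term by $\|V\|_B$ and stated Theorem \ref{main}. His argument inverts a kernel in three variables by an operator-valued Wiener theorem, of the kind developed in \cite{Bec0, BG}.

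Beceanu and Schlag \cite{BS1} later wrote that \cite{Bec} ``is not entirely accurate''. They proved a corrected formula for $V\in\langle x\rangle^{-1-\epsilon}L^2$, in which $s$ ranges over reflections only, and obtained quantitative bounds. This hypothesis asks for more than half a power of decay beyond $B$. In \cite{BS2} they treated potentials that are small in a stronger scaling-invariant norm, and left the class $B$ open for their formula; see also the survey \cite{Sch}. For the regular case in $\R^3$, the recent review in \cite{CMY} lists \cite{Yaj} and \cite{BS1}. Apart from the argument of \cite{Bec}, we know of no treatment of the whole class $B$.

Our proof works with the operators $K(\lambda)=V(H_0-\lambda^2-i0)^{-1}$, which act on $B$. It has three steps.

\begin{enumerate}
\item $K$ sends a plane wave with amplitude in $B$ to an integrable superposition of reflected plane waves with amplitudes in $B$. Operator families with this property, for arbitrary Euclidean motions, form a Banach algebra $Y$. The theorem follows once $I+K$ is inverted in $Y$.
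\item $K^4$ is a limit in $Y$ of families of finite rank. For a truncated potential this takes one integration by parts and an expansion in an orthonormal basis.
\item The identity $(1+z)e^{-z+z^2/2-z^3/3}=1+O(z^4)$ then reduces the inversion of $I+K$ to that of a finite matrix. Cramer's rule and the scalar Wiener lemma finish the proof.
\end{enumerate}

Step (1) rests on Yajima's computation and Beceanu's estimate, both proved again below. The idea of keeping products of reflections, and that of summing the Born series by a Wiener theorem, are also Beceanu's. The exponential factor in step (3) is the one that defines regularized Fredholm determinants \cite{Sim}, and the passage to a matrix is the usual one in Fredholm theory. Lemma \ref{injective} uses an argument of Goldberg and Schlag \cite{GS}.

The simplification comes from the definition of $Y$ and from steps (2) and (3). They replace the three-variable kernels, the analysis of higher Born terms, and the abstract Wiener theorem with its continuity hypotheses, local inverses and partition of unity. Strichartz estimates and real interpolation are not needed either.

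Besides textbook analysis we use two results, which are also behind the earlier proofs. Write $\FL$ for the algebra of Fourier transforms of functions in $L^1(\R^3)$.

\smallskip
\noindent{\bfseries Wiener's lemma} (see \cite{Rud}). \emph{If $d\in1+\FL$ has no zero in $\R^3$, then $1/d\in1+\FL$.}

\smallskip
\noindent{\bfseries Absence of positive eigenvalues} (Ionescu--Jerison \cite[Theorem 2.1]{IJ}). \emph{Let $V\in L^{3/2}(\R^3)$ and $\lambda>0$. If $u,\nabla u\in L^2(\R^3)$ and $(-\Delta+V)u=\lambda^2u$ in distributions, then $u=0$.}

\subsection{Further research directions}
We do not obtain the version of \eqref{structure} with a single reflection that is asked about in \cite{BS2}. Nor do we obtain an explicit bound for the mass of $\mu_y\dd y$, as \cite{BS1} does under stronger decay. It would be of interest to have either one for all $V\in B$.

\subsection{Extensions}
The proof shows that characteristic functions of half-spaces suffice as multipliers. Let $\ISO(3)$ be the group of maps $\gamma x=sx+y$, with $s\in\OO(3)$ and $y\in\R^3$. For $\pi=(r,\omega)$ in $\Pi:=\R\times S^2$, with the measure $d\pi=dr\dd\omega$, set
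$$
\chi_\pi=\chi_{\{x\,:\,x\cdot\omega>r\}},\qquad \rho_\pi x=x-2(x\cdot\omega-r)\omega.
$$
Thus $\rho_\pi$ is the reflection in the boundary of the half-space.

\begin{theorem}\label{half}
Under the hypotheses of Theorem \ref{main} there are a $\sigma$-finite measure space $(\Theta,d\theta)$, a measurable map $\theta\mapsto\gamma_\theta\in\ISO(3)$, and $\ell\in L^1(\Theta\times\Pi)$ such that, for all $f\in L^2$,
\begin{equation}\label{halfspace}
(W_-f)(x)=f(x)-\int_{\Theta\times\Pi}\ell(\theta,\pi)\,\chi_\pi(x)\,f(\gamma_\theta\rho_\pi x)\dd\theta\dd\pi.
\end{equation}
The same formula with $\ov\ell$ in place of $\ell$ gives $W_+$.
\end{theorem}

\section{Proof of the statements}

\subsection{Notations}
We write $e_\eta(x)=e^{i\eta\cdot x}$, $\widehat f(\eta)=\int f\ov{e_\eta}$ and $\langle f,g\rangle=\int f\ov g$. The $L^2$-based Sobolev spaces are $\Hs^s$, and $\B(B)$ is the algebra of bounded operators on $B$. Functions of $\lambda\ge0$ are identified with radial functions of $\eta\in\R^3$ by $\lambda=|\eta|$.

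For $\Imim\kappa\ge0$ let $G_\kappa$ be convolution with $e^{i\kappa|x|}/(4\pi|x|)$. It equals $(H_0-\kappa^2)^{-1}$ when $\Imim\kappa>0$. We denote by $G$ the family $(G_\lambda)_{\lambda\ge0}$, and put $K=VG$.

H\"older's inequality on each $A_k$, the bound $\int_{A_k}|x-y|^{-2}\dd y\les2^k$, and Sobolev's inequality give
\begin{equation}\label{basic}
\|v\|_{\Hs^{-1}}\les\|v\|_{L^{3/2}}\les\|v\|_B,\qquad
\sup_x\int\frac{|v(y)|}{|x-y|}\dd y\les\|v\|_B.
\end{equation}
Also $\|vg\|_B\le\|v\|_B\|g\|_{L^\infty}$. So $G_\kappa:B\to L^\infty$ is uniformly bounded, and $VG_\kappa$ has norm $\les\|V\|_B$ both on $B$ and on $L^1$.

An \emph{annulus} is a set $\Omega=\{R^{-1}\le|x|\le R\}$. The norms of $B$ and $L^2$ are equivalent on functions supported in $\Omega$. We regard $L^2(\Omega)$ as a subspace of $B$, and let operators on $L^2(\Omega)$ act on $B$ by first restricting to $\Omega$. The \emph{truncations} $V_0=V\chi_\Omega\chi_{\{|V|\le R\}}$ converge to $V$ in $B$ as $R\to\infty$.

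Integrals with values in the separable space $B$ are Bochner integrals. For $v\in B$, the maps $\gamma\mapsto v\,(e_\eta\circ\gamma)$ and $\pi\mapsto v\chi_\pi$ are continuous into $B$, so the integrands below are measurable.

\subsection{Preliminary lemmas}
The spectral hypothesis is used only in the first lemma.

\begin{lemma}\label{injective}
If $V\in B$ is real and zero is regular, then $I+K(\lambda)$ is injective on $B$ for every $\lambda\ge0$.
\end{lemma}

\begin{proof}
Let $w\in B$ satisfy $w=-Vu$, where $u=G_\lambda w\in L^\infty$. Then $(-\Delta+V)u=\lambda^2u$, and it suffices to show that $u=0$. Choose a truncation $V_0$ such that $(V-V_0)G_\lambda$ has norm less than one on $B$ and on $L^1$. Since
$$
w+(V-V_0)G_\lambda w=-V_0u\in B\cap L^1,
$$
the Neumann series gives $w\in L^1$.

Suppose $\lambda=0$. For $\sigma>1/2$ we have $\sup_y\|\langle x\rangle^{-\sigma}|x-y|^{-1}\|_{L^2_x}<\infty$. Hence $u\in\langle x\rangle^\sigma L^2$ by Minkowski's inequality, and $u=0$ by hypothesis.

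Suppose $\lambda>0$. The number $\langle G_\lambda w,w\rangle=-\int V|u|^2$ is real. For $\kappa=\lambda+i\epsilon$ it follows that
\begin{align*}
2\lambda\epsilon\|G_\kappa w\|_{L^2}^2
&=\Imim\langle G_\kappa w,w\rangle-\Imim\langle G_\lambda w,w\rangle\\
&=\iint\frac{(e^{-\epsilon|x-y|}-1)\sin(\lambda|x-y|)}{4\pi|x-y|}\,w(y)\ov{w(x)}\dd x\dd y
\le\frac{\epsilon}{4\pi}\|w\|_{L^1}^2.
\end{align*}
As $\epsilon\to0$, $G_\kappa w\to u$ pointwise, so $u\in L^2$ by Fatou's lemma. Then $-\Delta u=\lambda^2u+w\in\Hs^{-1}$, so $u\in\Hs^1$. The theorem of Ionescu and Jerison gives $u=0$.
\end{proof}

The second lemma is the usual expansion in distorted plane waves. We include a proof because $V$ need not be integrable.

\begin{lemma}\label{stationary}
For real $V\in B$ the limits $W_\pm$ exist. If the operators $I+K(\lambda)$, $\lambda\ge0$, have uniformly bounded inverses on $B$, then for $\widehat f\in C_c^\infty$
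\begin{equation}\label{stat}
W_-f=f-\frac1{(2\pi)^3}\int_{\R^3}G_{|\eta|}\big(I+K(|\eta|)\big)^{-1}(Ve_\eta)\,\widehat f(\eta)\dd\eta.
\end{equation}
\end{lemma}

\begin{proof}
Since $V\in L^{3/2}$, the form domain of $H$ is $\Hs^1$, and $e^{itH}$ is uniformly bounded on $\Hs^{1}$ and $\Hs^{-1}$. By \eqref{basic}, the derivative $ie^{itH}Ve^{-itH_0}f$ of $e^{itH}e^{-itH_0}f$ has $\Hs^{-1}$ norm
$$
\les\|V\|_B\|e^{-itH_0}f\|_{L^\infty}\les\langle t\rangle^{-3/2}.
$$
So $e^{itH}e^{-itH_0}f$ converges in $\Hs^{-1}$ as $t\to\pm\infty$. It is bounded in $\Hs^1$, hence converges in $L^2$. By density, $W_\pm$ exist. Moreover, in $\Hs^{-1}$,
\begin{align*}
f-W_-f&=\lim_{\epsilon\downarrow0}\,i\int_{-\infty}^0e^{\epsilon t}e^{itH}Ve^{-itH_0}f\dd t\\
&=\lim_{\epsilon\downarrow0}\frac1{(2\pi)^3}\int(H-|\eta|^2-i\epsilon)^{-1}(Ve_\eta)\,\widehat f(\eta)\dd\eta.
\end{align*}

Let $\lambda=|\eta|$ and $\kappa=\sqrt{\lambda^2+i\epsilon}$, so that $|\kappa-\lambda|\le\sqrt\epsilon$. For any truncation $V_0$,
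$$
\|G_\kappa V-G_\lambda V\|_{L^\infty\to L^\infty}\les\|V-V_0\|_B+|\kappa-\lambda|\,\|V_0\|_{L^1}.
$$
The left side therefore tends to zero with $\epsilon$, uniformly in $\eta$. The operators $I+G_\lambda V$ have the uniformly bounded inverses $I-G_\lambda(I+K(\lambda))^{-1}V$ on $L^\infty$. So for small $\epsilon$ we may define $u_\epsilon=(I+G_\kappa V)^{-1}G_\kappa Ve_\eta$, and
$$
u_\epsilon\to(I+G_\lambda V)^{-1}G_\lambda Ve_\eta=G_\lambda(I+K(\lambda))^{-1}(Ve_\eta)
$$
in $L^\infty$, uniformly in $\eta$. Finally $u_\epsilon=G_\kappa(Ve_\eta-Vu_\epsilon)$ lies in $\Hs^1$ by \eqref{basic}, and it solves $(H-\kappa^2)u_\epsilon=Ve_\eta$. Thus $u_\epsilon=(H-\kappa^2)^{-1}(Ve_\eta)$, and \eqref{stat} follows.
\end{proof}

\subsection{Spaces of functions}

\begin{definition}
A \emph{representation} of a function $M:[0,\infty)\to\B(B)$ consists of a $\sigma$-finite measure space $(\Theta,d\theta)$, a measurable map $\theta\mapsto\gamma_\theta\in\ISO(3)$, and a bounded linear map $T:B\to L^1(\Theta;B)$ such that
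\begin{equation}\label{rep}
M(|\eta|)(ve_\eta)=\int_\Theta(Tv)(\theta)\,(e_\eta\circ\gamma_\theta)\dd\theta
\qquad(v\in B,\ \eta\in\R^3).
\end{equation}
Let $Y$ be the set of functions that have a representation, and let $\|M\|_Y$ be the infimum of $\|T\|$ over all representations of $M$.
\end{definition}

If $\gamma x=sx+y$, then $e_\eta\circ\gamma=e^{i\eta\cdot y}e_{s^*\eta}$ and $|s^*\eta|=|\eta|$. So \eqref{rep}, used at $s^*\eta$, gives
\begin{equation}\label{covariant}
M(|\eta|)\big(v\,(e_\eta\circ\gamma)\big)=\int_\Theta(Tv)(\theta)\,(e_\eta\circ\gamma\gamma_\theta)\dd\theta.
\end{equation}

\begin{lemma}\label{algebra}
Under pointwise composition $Y$ is a Banach algebra with unit, and $\|M(\lambda)\|_{\B(B)}\le\|M\|_Y$ for all $\lambda\ge0$.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{rep}, because $v\mapsto ve_\eta$ is an isometry of $B$ onto itself. The unit is represented on a one-point space.

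If $M_n$ are represented by $T_n$ on $\Theta_n$, and $\sum\|T_n\|<\infty$, then $\sum M_n$ is represented on the disjoint union of the $\Theta_n$ by a map of norm at most $\sum\|T_n\|$. This proves the triangle inequality and completeness.

By \eqref{covariant}, $M_1M_2$ is represented on $\Theta_1\times\Theta_2$ by the motions $\gamma_{\theta_2}\gamma_{\theta_1}$ and the map
$$
(Tv)(\theta_1,\theta_2)=\big(T_1[(T_2v)(\theta_2)]\big)(\theta_1),
$$
whose norm is at most $\|T_1\|\|T_2\|$.
\end{proof}

For an annulus $\Omega$, let $\HS$ be the Hilbert space of Hilbert--Schmidt operators on $L^2(\Omega)$. The next lemma uses translations $\tau_yx=x+y$ only.

\begin{lemma}\label{elements}
Fix an annulus $\Omega$.
\begin{enumerate}
\item[(a)] If $n\in\C+\FL$ is radial, then $nI\in Y$.
\item[(b)] If $D\in\Hs^2(\R^3;\HS)$ is radial, then $D\in Y$ and $\|D\|_Y\les_\Omega\|D\|_{\Hs^2}$.
\item[(c)] If $M\in Y$, $m\in\Hs^2(\R^3)$ and $\psi,\varphi\in L^2(\Omega)$, then the function $m(\eta)\langle M(|\eta|)\psi,\varphi\rangle$ belongs to $\FL$.
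\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $n=\int k(y)e^{i\eta\cdot y}\dd y$ with $k\in L^1$, take $\gamma_y=\tau_y$ and $(Tv)(y)=k(y)v$.

For the other parts, note that multiplication by $e_{\pm\eta}$ on $L^2(\Omega)$ is a smooth function of $\eta$, with bounded derivatives in operator norm. So if $a\in\Hs^2(\R^3;L^2(\Omega))$, then $e_{-\eta}a(\eta)$ is in the same space. Write the latter function as $\int v_y\,e^{i\eta\cdot y}\dd y$. Plancherel's theorem and Cauchy--Schwarz, with $\langle y\rangle^{-2}\in L^2(\R^3)$, give
\begin{equation}\label{bernstein}
a(\eta)=\int_{\R^3}v_y\,(e_\eta\circ\tau_y)\dd y,\qquad\int_{\R^3}\|v_y\|_B\dd y\les_\Omega\|a\|_{\Hs^2}.
\end{equation}
Here $v_y$ depends linearly on $a$, and we always take continuous representatives of $\Hs^2$ functions.

(b) Apply \eqref{bernstein} to $a(\eta)=D(|\eta|)(ve_\eta)$, which satisfies $\|a\|_{\Hs^2}\les_\Omega\|D\|_{\Hs^2}\|v\|_B$.

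(c) Apply \eqref{bernstein} to $a(\eta)=m(\eta)\psi$, and then use \eqref{covariant}. We get
$$
m(\eta)\langle M(|\eta|)\psi,\varphi\rangle=\int_{\R^3}\int_\Theta\int_\Omega(Tv_y)(\theta)(x)\,\ov{\varphi(x)}\,e^{i\eta\cdot(\gamma_\theta x+y)}\dd x\dd\theta\dd y.
$$
The integral converges absolutely. For fixed $(\theta,y)$ take $\gamma_\theta x+y$ as the new variable in place of $x$. Fubini's theorem then exhibits the integral as an element of $\FL$.
\end{proof}

\subsection{The structure of the free resolvent}

\begin{lemma}[Reflection formula]\label{reflection}
There is a bounded linear map $L:B\to L^1(\Pi)$ such that, for all $v\in B$ and $x,\eta\in\R^3$,
\begin{equation}\label{refl}
G_{|\eta|}(ve_\eta)(x)=\int_\Pi(Lv)(\pi)\,\chi_\pi(x)\,e_\eta(\rho_\pi x)\dd\pi.
\end{equation}
Consequently $UG\in Y$ and $\|UG\|_Y\les\|U\|_B$ for every $U\in B$.
\end{lemma}

\begin{proof}
Suppose first that $\widehat v\in C_c^\infty(\R^3\setminus\{0\})$, and define
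$$
(Lv)(r,\omega)=\frac i{(2\pi)^3}\int_0^\infty\widehat v(q\omega)\,e^{iqr}q\dd q.
$$
For $\xi=q\omega$ and $\epsilon>0$,
$$
\frac1{|\xi+\eta|^2-|\eta|^2-i\epsilon}=\frac iq\int_0^\infty e^{-it(q+2\omega\cdot\eta)}e^{-\epsilon t/q}\dd t.
$$
With $\kappa=\sqrt{|\eta|^2+i\epsilon}$, Fourier inversion in polar coordinates shows that $G_\kappa(ve_\eta)(x)$ equals
$$
\int_{S^2}\int_0^\infty e_\eta(x-2t\omega)\bigg[\frac i{(2\pi)^3}\int_0^\infty\widehat v(q\omega)\,e^{iq(x\cdot\omega-t)}e^{-\epsilon t/q}\,q\dd q\bigg]\dd t\dd\omega.
$$
On the support of $\widehat v$, the $q$-derivatives of $e^{-\epsilon t/q}$ are bounded independently of $\epsilon t\ge0$. Two integrations by parts show that the bracket is $O(\langle x\cdot\omega-t\rangle^{-2})$, uniformly in $\epsilon$. Let $\epsilon\to0$ and substitute $r=x\cdot\omega-t$. Then $x-2t\omega=\rho_\pi x$, and we obtain \eqref{refl}.

Plancherel's theorem in $r$ and Hardy's inequality give
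$$
\|Lv\|_{L^2(\Pi)}\les\|v\|_{L^2},\qquad
\|rLv\|_{L^2(\Pi)}\les\|\nabla\widehat v\|_{L^2}+\big\||\xi|^{-1}\widehat v\big\|_{L^2}\les\big\||x|v\big\|_{L^2}.
$$
Split the integral at $|r|=a$. By Cauchy--Schwarz, for every $a>0$,
\begin{equation}\label{Lbound}
\|Lv\|_{L^1(\Pi)}\les a^{1/2}\|v\|_{L^2}+a^{-1/2}\big\||x|v\big\|_{L^2}.
\end{equation}
The space $C_c^\infty(\R^3\setminus\{0\})$ is dense in $\Hs^1$, and $\langle x\rangle^{-1}L^2$ embeds in $B$. So $L$, \eqref{refl} and \eqref{Lbound} extend to $v\in\langle x\rangle^{-1}L^2$. For general $v\in B$ define $Lv=\sum_kL(\chi_{A_k}v)$. Taking $a=2^k$ in the $k$-th term gives $\|Lv\|_{L^1}\les\|v\|_B$, and \eqref{refl} follows by summation, using \eqref{basic}.

Finally, \eqref{refl} says that $UG$ is represented on $\Pi$ by $\gamma_\pi=\rho_\pi$ and $(Tv)(\pi)=(Lv)(\pi)\,\chi_\pi U$.
\end{proof}

In particular $K\in Y$, and $\chi_\Omega G\in Y$ for every annulus $\Omega$.

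\begin{lemma}[Finite rank approximation]\label{finite}
Let $V\in B$ and $\delta>0$. There are an annulus $\Omega$, orthonormal functions $\psi_1,\dots,\psi_N\in L^2(\Omega)$, and radial functions $m_{jk}\in\Hs^2(\R^3)$ such that
$$
F=\sum_{j,k=1}^Nm_{jk}\,\langle\,\cdot\,,\psi_k\rangle\,\psi_j\in Y
\qquad\text{satisfies}\qquad
\|K^4-F\chi_\Omega G\|_Y<\delta.
$$
\end{lemma}

\begin{proof}
By Lemmas \ref{algebra} and \ref{reflection}, some truncation $V_0$ satisfies $\|K^4-(V_0G)^4\|_Y<\delta/2$. Let $\Omega$ be its annulus. Then
$$
(V_0G)^4=D\,\chi_\Omega G,\qquad D=V_0(SV_0)^3,\qquad S(\lambda)=\chi_\Omega G_\lambda\chi_\Omega.
$$
The function $S$ is smooth with values in $\HS$. We claim that, for $j=0,1,2$,
\begin{equation}\label{Sbounds}
\|\partial_\lambda^jS(\lambda)\|_{\HS}\les1,\qquad\|\partial_\lambda^jS(\lambda)\|_{L^2\to L^2}\les\langle\lambda\rangle^{-1},
\end{equation}
with constants depending on $\Omega$. The first bound holds because the kernel is $O(|x-y|^{j-1})$ on $\Omega\times\Omega$. For the second, multiply the kernel by $\zeta(|x-y|)$, where $\zeta\in C_c^\infty(\R)$ equals one on $[0,\operatorname{diam}\Omega]$. This does not change it on $\Omega\times\Omega$, and the resulting convolution operator has the symbol
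$$
\int_0^\infty e^{i\lambda t}\,\zeta(t)(it)^j\,\frac{\sin(t|\xi|)}{|\xi|}\dd t.
$$
The factor multiplying $e^{i\lambda t}$ vanishes at $t=0$, and its $t$-derivative is bounded uniformly in $\xi$. One integration by parts proves \eqref{Sbounds}.

Now estimate one factor $S$ of $D$ in $\HS$, and the other two in operator norm. This gives $\|\partial_\lambda^jD\|_{\HS}\les\langle\lambda\rangle^{-2}$ for $j\le2$. Thus $D(|\eta|)$ is Lipschitz, and its $\eta$-derivatives of order at most two are
$$
O\big(\langle\eta\rangle^{-2}(1+|\eta|^{-1})\big).
$$
This bound is square integrable on $\R^3$, so $D\in\Hs^2(\R^3;\HS)$.

Let $P_N$ project onto the first $N$ vectors of an orthonormal basis $(\psi_j)$ of $L^2(\Omega)$. By dominated convergence, $P_NDP_N\to D$ in $\Hs^2(\R^3;\HS)$. By Lemma \ref{elements}(b) the convergence also holds in $Y$. Take $F=P_NDP_N$ with $N$ large.
\end{proof}

\subsection{Proofs of the main statements}

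\begin{proposition}\label{inversion}
If $V\in B$ is real and zero is regular, then $I+K$ is invertible in $Y$.
\end{proposition}

\begin{proof}
There is an entire function $h$ such that
$$
(1+z)\,e^{-z+z^2/2-z^3/3}=1+z^4h(z).
$$
The element $Q=\exp(-K+K^2/2-K^3/3)$ is invertible in $Y$. Apply Lemma \ref{finite} with $\delta\|h(K)\|_Y<1$, and put $E=(K^4-F\chi_\Omega G)h(K)$. Then $\|E\|_Y<1$, so $I+E$ is invertible in $Y$, and
$$
(I+K)Q=I+E+F\chi_\Omega G\,h(K).
$$
Therefore
\begin{equation}\label{reduction}
(I+K)\,Q\,(I+E)^{-1}=I+FM,\qquad M=\chi_\Omega G\,h(K)(I+E)^{-1}\in Y.
\end{equation}
It remains to invert $I+FM$ in $Y$. By \eqref{reduction} and Lemma \ref{injective}, its value at each $\lambda$ is injective on $B$.

Define $\Psi:\C^N\to B$ by $\Psi c=\sum c_j\psi_j$, and $\Psi^*:B\to\C^N$ by $\Psi^*v=(\langle v,\psi_k\rangle)_k$. Then $F=\Psi m\Psi^*$, where $m=(m_{jk})$. Consider the $N\times N$ matrix
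$$
A=m\,\Psi^*M\Psi,\qquad A_{jl}=\sum_km_{jk}\langle M\psi_l,\psi_k\rangle.
$$
Its entries are radial, and they lie in $\FL$ by Lemma \ref{elements}(c). Since $(I+FM)\Psi=\Psi(I+A)$, the matrix $I+A(\lambda)$ is injective for each $\lambda$. So $\det(I+A)$ is an element of $1+\FL$ without zeros. By Wiener's lemma and Cramer's rule, the entries $n_{ij}$ of $(I+A)^{-1}$ are radial elements of $\C+\FL$.

Direct multiplication shows that, at each $\lambda$,
$$
(I+FM)^{-1}=I-\Psi(I+A)^{-1}m\,\Psi^*M
=I-\sum_{i,j,k}n_{ij}\,\big(m_{jk}\langle\,\cdot\,,\psi_k\rangle\psi_i\big)\,M.
$$
By Lemma \ref{elements}(a) and (b), each summand is a product of three elements of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
By Proposition \ref{inversion} and Lemma \ref{algebra}, the inverses of $I+K(\lambda)$ are uniformly bounded on $B$, so \eqref{stat} holds. Let $(\Theta,\gamma_\theta,T)$ represent $(I+K)^{-1}$, and put $w_\theta=(TV)(\theta)$. Then
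$$
\big(I+K(|\eta|)\big)^{-1}(Ve_\eta)=\int_\Theta w_\theta\,(e_\eta\circ\gamma_\theta)\dd\theta,\qquad\int_\Theta\|w_\theta\|_B\dd\theta<\infty.
$$
The function $\ell(\theta,\pi)=(Lw_\theta)(\pi)$ is in $L^1(\Theta\times\Pi)$. As in \eqref{covariant}, formula \eqref{refl} remains true with $e_\eta\circ\gamma_\theta$ in place of $e_\eta$. Hence
$$
G_{|\eta|}\big(I+K(|\eta|)\big)^{-1}(Ve_\eta)(x)=\int_{\Theta\times\Pi}\ell(\theta,\pi)\,\chi_\pi(x)\,e_\eta(\gamma_\theta\rho_\pi x)\dd\theta\dd\pi.
$$
Insert this in \eqref{stat} and integrate in $\eta$ first. Fourier inversion gives \eqref{halfspace} when $\widehat f\in C_c^\infty$. Both sides of \eqref{halfspace} are bounded on $L^2$, so it holds for all $f\in L^2$. Since $V$ is real, $W_+f=\ov{W_-\ov f}$, which gives the formula for $W_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It only remains to rewrite \eqref{halfspace}. Let $\nu$ be the finite measure $|\ell|\dd\theta\dd\pi$ on $Z=\Theta\times\Pi$. Each of the four operators has the form
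$$
(Wf)(x)=f(x)+\int_Zb(z,x)\,f(\alpha_zx)\dd\nu(z),\qquad|b|\le1,
$$
with $b$ jointly measurable. For $W_\pm$ we have $\alpha_z=\gamma_\theta\rho_\pi$. For $W_\pm^*$ we have $\alpha_z=\rho_\pi\gamma_\theta^{-1}$, because the adjoint of $f\mapsto b\cdot(f\circ\alpha)$ is $f\mapsto(\ov bf)\circ\alpha^{-1}$. Minkowski's inequality already bounds the $L^p$ operator norm by $1+\nu(Z)$.

Let $\mu$ be the image of $\nu$ under $z\mapsto\alpha_z\in\ISO(3)=\OO(3)\times\R^3$. The image of $b\dd\nu\,e^{-|x|^2}dx$ under $(z,x)\mapsto(\alpha_z,x)$ is dominated by $d\mu\,e^{-|x|^2}dx$. So it has a Borel density $g$ with $|g|\le1$. Pairing with test functions of $x$ gives
$$
(Wf)(x)=f(x)+\int g(s,y,x)\,f(sx+y)\dd\mu(s,y).
$$

The $y$-component of $\alpha_z$ is $\alpha_z(0)$, which equals $\gamma_\theta(\rho_\pi0)$ or $\rho_\pi(\gamma_\theta^{-1}0)$. For fixed $a\in\R^3$, the map
$$
\pi\mapsto\rho_\pi a=a+2(r-a\cdot\omega)\omega
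$$
is, after a shift in $r$, the polar coordinate map centered at $a$. Preimages of Lebesgue null sets under it are therefore null. By Fubini's theorem, the $y$-marginal of $\mu$ is absolutely continuous. Thus $\mu$ disintegrates as $d\mu_y(s)\dd y$, with $\int\mu_y(\OO(3))\dd y=\nu(Z)<\infty$. This is \eqref{structure}.
\end{proof}

\end{document}
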